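# Optimal Annealing Exponents of Geometrically Frustrated Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangular antiferromagnet and the Villain model order faster under coherent quantum annealing than the Kibble-Zurek mechanism predicts. On the triangular lattice the measured vortex density falls with annealing time as $t_a^{-1.08(5)}$ rather than $t_a^{-0.8}$, an excess attributed to coarsening. Here we determine the fastest possible scaling for both models. We prove that every local anneal with spin-flip symmetry leaves a vortex density of at least order $t_a^{-2}$, and an order parameter of at most order $t_a/L$ on a lattice of side $L$. The bounds need no scaling hypothesis, and they allow arbitrary schedules, coupler disorder and symmetric on-site noise. We then attain both bounds with two exactly solvable anneals. One is monotone with local switching times. The other uses only the two global annealing controls, with static couplers arbitrarily close to their nominal values. The optimal defect exponent is therefore exactly 2, twice the coarsening value.

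## Main

A magnet is fully frustrated when every elementary plaquette must contain an unsatisfied bond. The standard two-dimensional examples are the triangular Ising antiferromagnet [1] and the Villain model on the square lattice [2]. Their classical ground states are so numerous that differently ordered regions can meet along walls that cost no energy, and their excitations are point-like vortices. In a transverse field, both models order through a quantum phase transition in the 3D XY universality class [3, 4].

Quantum annealers have imaged these vortices [5] and have reached the coherent regime [6], where they can test the Kibble-Zurek mechanism (KZM) [7, 8]. For an anneal of duration $t_a$, the KZM predicts that the vortex density $\rho$ and the order parameter (OP) $m$ scale as

$$\rho\propto t_a^{-0.8},\qquad m\propto t_a^{0.19}. \tag{1}$$

Ali et al. [9] instead measured

$$\rho\propto t_a^{-1.08(5)},\qquad m_{\rm Tri}\propto t_a^{0.35(4)},\qquad m_{\rm Vil}\propto t_a^{0.46(2)}. \tag{2}$$

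They attributed the difference to XY coarsening, whose defect exponent is 1 up to logarithms [10]. Post-critical coarsening has a general scaling theory [11] and has been observed on other platforms [12, 13]. Departures from the single-length KZM picture were also recently found in a triangular Rydberg array [14]. These results are fits or scaling arguments for particular ramps, and they leave open how far an anneal can go beyond Eq. (1). Kibble's horizon argument [7] and KZM scaling for optimized nonlinear ramps [15] suggest a limiting exponent of 2, but both are heuristic.

Rigorous limits are known in other settings. In an Ising chain, a symmetric circuit leaves a kink density at least inversely proportional to its range [16, 17], and blocks of cat states attain this bound [17]. The proof in [17] notes that two distant spins are uncorrelated, so a bond between them is often broken. It gives no information for our models, where uncorrelated distant spins are compatible with zero excess energy. For the toric code, loop operators give a nearly inverse-square bound on energy density in terms of circuit depth [18]. That argument rests on topological order, whereas our target Hamiltonians have product ground states. In classical probability, height functions are known to obstruct the local generation of three-colorings [19].

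In this work, we prove matching upper and lower bounds for the two frustrated models. The annealing Hamiltonian is

$$\mathcal H(t)=-\Gamma(t)\sum_i\sigma_i^x+\mathcal J(t)\sum_{\langle ij\rangle}J_{ij}\sigma_i^z\sigma_j^z ,\qquad 0\le \Gamma,\mathcal J\le 1, \tag{3}$$

and every qubit starts in the state $|\rightarrow\rangle$ with $\sigma^x=1$. The $N=L^2$ sites $(x,y)$ lie on a torus. The nominal couplers are as follows.

- **Villain model.** The lattice is square, with $J_{ij}=+1$ on the vertical bonds of odd columns and $J_{ij}=-1$ elsewhere.
- **Triangular model.** The diagonals from $(x+1,y)$ to $(x,y+1)$ are added, and all $J_{ij}=+1$.

Each plaquette contains either one or three unsatisfied bonds. A plaquette with three is a vortex. We color the plaquettes alternately black and white, and give a vortex charge $+1$ on black and $-1$ on white. The density $\rho$ is the mean number of vortices per site in the final readout, and the residual energy per site is $2\rho$.

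As in [9], the OPs are built from the magnetizations $m_k$ of the three triangular sublattices, or of the four sublattices of the $2\times2$ Villain cell:

$$m_{\rm Tri}=\frac1{\sqrt3}\sum_{k=1}^3 e^{2\pi i(k-1)/3}m_k,\qquad m_{\rm Vil}=\frac12\sum_{k=1}^4 e^{\pi i(2k-1)/8}m_k . \tag{4}$$

We write $m$ for the root-mean-square modulus of the relevant OP.

Our lower bound covers a much larger class than Eq. (3). Let each site carry its qubit and any additional finite-dimensional system, and let

$$\mathcal H(t)=\sum_i h_i(t)+\sum_{\langle ij\rangle}h_{ij}(t),\qquad T=\int_0^{t_a}\max_{\langle ij\rangle}\|h_{ij}(t)\|\,dt . \tag{5}$$

We call the anneal *admissible* if there are on-site unitaries $P_i$, with $P_i^2=1$ and $P_i\sigma^z_iP_i=-\sigma^z_i$, such that:

1. every term of Eq. (5) commutes with $P=\prod_iP_i$;
2. the initial state is a product of $P_i$-invariant states, which may be mixed.

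Equation (3) is admissible with $P_i=\sigma_i^x$, and $T\le t_a$ when $|J_{ij}|\le1$. The hardware embedding of [9] is also admissible, with each ferromagnetically bound pair treated as one site. So are independent on-site baths that respect the symmetry, at any temperature and coupling strength.

**Theorem 1 (vortex floor).** *For any admissible anneal on either lattice, let $r=\max(11,\lceil131\,T\rceil)$ and $\ell=2r+1$, and suppose $L\ge2\ell$. Then every $\ell\times\ell$ block contains nonzero net vortex charge with probability greater than $1/8$, and*

$$\rho>\frac1{8\ell^2},\qquad m\le\frac{4\ell}{L}. \tag{6}$$

The proof, given in Methods, uses the height representation [20]. Exponentiating the height difference along a line gives a string operator with a continuous angle $\theta$. Its endpoints are even under spin flip at $\theta=0$ and odd at $\theta=\pi$. At some intermediate angle their parity is completely uncertain, and this forces a closed string to enclose fluctuating charge. Endpoint charges of strings are a known diagnostic of circuit depth in one dimension [21]. Here the continuous interpolation turns them into a bound on point defects.

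To reach the floor, we divide the lattice into ordered patches of size $R$ with independent random signs. For a generic division, vortices would appear all along the walls and give $\rho\propto1/R$. We choose the walls so that neither relative sign creates a vortex. Defects then occur only at patch corners.

**Theorem 2 (attaining the floor).** *Let $R\ge3$ be odd and let $L$ be a multiple of $12R$. There is an output distribution with*

$$\rho=\frac1{6R^2},\quad m=\frac{2R}{L}\quad\text{(triangular)},\qquad\quad \rho=\frac1{2R^2},\quad m\ge \frac{cR}{L}\quad\text{(Villain)}, \tag{7}$$

*which is produced exactly from $|\rightarrow\rangle^{\otimes N}$ by each of the following anneals.*

*(a) Monotone anneal. Each transverse field is switched once from 1 to 0, and each coupler once from 0 to its nominal value, at individually chosen times. The duration satisfies $t_a<\sqrt2\,\pi R$ (triangular) or $t_a<\pi R/\sqrt2$ (Villain). In both cases $\rho<\pi^2/(3t_a^2)$.*

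*(b) Global schedule. For any $\delta\in(0,1]$, the Hamiltonian is Eq. (3) with static couplers $|J_{ij}|\le 1$ that lie within $\delta$ of their nominal values. The two global controls are pulsed alternately, and $t_a\le CR/\delta$.*

*Here $c$ and $C$ are positive absolute constants.*

The patch states extend the cat-state blocks of [17] to frustrated lattices. Protocol (a) is an exactly solvable form of inhomogeneous driving [22]. Protocol (b) combines mirror inversion by global pulses [23] with spin-echo recoupling [24].

A final wait at $\Gamma=0$ does not change the readout, so for any large $t_a$ we can take $R$ proportional to $t_a$. The two theorems then fix the best scaling on large commensurate lattices, both within class (a) and within class (b) at fixed $\delta$:

$$\rho_{\rm opt}=\Theta\!\left(t_a^{-2}\right),\qquad m_{\rm opt}=\Theta\!\left(t_a/L\right). \tag{8}$$

There are no logarithmic corrections. Extended Data Table 1 compares these exponents with Eqs. (1) and (2). The coupler modulation can also be sent to zero: taking $\delta=t_a^{-\epsilon}$ with $0<\epsilon<1$ gives $\rho=O(t_a^{-2+2\epsilon})$.

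Frustration is essential to this speed. On an unfrustrated lattice, the argument of [17] applied along each row keeps the residual energy above order $1/t_a$. In the frustrated models the walls are free, and the optimal residual energy is of order $1/t_a^2$.

These results concern asymptotic exponents, and their constants are not optimized. Those in Theorem 1 give no numerical constraint at the lattice sizes of [9], and the constant $C$ in Theorem 2(b) is far too large for present devices. Both protocols assume ideal control, and their switching times or coupler patterns depend on $R$. For exactly uniform couplers and fields, as in the nominal experiment, we prove that the defect exponent cannot exceed 2, but we do not determine its value.

We conclude that neither the KZM nor coarsening sets the limit on how fast these models can order. The limit follows from locality and spin-flip symmetry, and transverse-field Ising dynamics attains it.

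## Methods

The first three subsections prove Theorem 1, and the last three prove Theorem 2.

### Light-Cone Estimate

We may take the initial state to be a pure product $|\Omega\rangle$ with $P_i|\Omega\rangle=|\Omega\rangle$ for every $i$. To do so, replace each on-site density matrix $\varrho_i$ by its purification $|\sqrt{\varrho_i}\rangle$ and replace $P_i$ by $P_i\otimes P_i^*$. Let $U$ be the evolution operator of the whole anneal. We need a standard Lieb-Robinson estimate [25, 26], which we derive with explicit constants.

**Lemma 1.** *Let $O$ be supported on a set $X$, with $\|O\|\le1$, and let $d\ge48eT$ be an integer. Let $\Lambda$ be the set of sites within graph distance $d$ of $X$, and let $U_\Lambda$ be the evolution generated by the terms inside $\Lambda$. Then $\hat O=U_\Lambda^\dagger OU_\Lambda$ satisfies*

$$\|U^\dagger OU-\hat O\|\le|X|\,2^{-d-1}. \tag{9}$$

*Proof.* Pass to the interaction picture of the on-site terms, which changes no supports or norms. Put $j(t)=\max\|h_{ij}(t)\|$ and $O(t)=U(t_a,t)^\dagger O\,U(t_a,t)$. For a bond $b$, let $c_b(t)$ be the supremum of $\|[B,O(t)]\|$ over operators $B$ on $b$ with $\|B\|\le1$.

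In the equation of motion for $[B,O(t)]$, bonds disjoint from $b$ generate only a unitary conjugation. Hence

$$c_b(t)\le c_b(t_a)+2\sum_{b'\cap b\neq\emptyset}\int_t^{t_a}j(t')\,c_{b'}(t')\,dt' .$$

Here $c_b(t_a)\le2$, and $c_b(t_a)=0$ unless $b$ touches $X$. Duhamel's formula bounds the left side of Eq. (9) by $\sum_{b\not\subset\Lambda}\int_0^{t_a}j\,c_b\,dt$.

Iterating the inequality assigns weight $(2T)^n/n!$ to each chain of $n$ successively overlapping bonds that starts at $X$ and ends with a bond not contained in $\Lambda$. Such a chain has $n>d$. The coordination number is at most 6, so there are at most $6|X|\,12^{n-1}$ chains. Using $n!\ge(n/e)^n$, the total is at most

$$\frac{|X|}2\sum_{n>d}\left(\frac{24eT}{n}\right)^n\le\frac{|X|}{2}\sum_{n>d}2^{-n}=|X|\,2^{-d-1}.\qquad\square$$

The operator $\hat O$ is supported in $\Lambda$. It is unitary if $O$ is, and it has the same parity as $O$ under $P$. Since $48e<131$, the lemma applies to every $d\ge r$.

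### Vortex Floor

*Loop operator.* Consider the block with corners $(-r,0)$ and $(r+1,2r+1)$, and let $Q$ be its net charge. For a bond $e=\langle ij\rangle$ with nominal sign $J_e$, the operator $f_e=(1+J_e\sigma_i^z\sigma_j^z)/2$ equals 1 if the bond is unsatisfied and 0 otherwise.

The sum of $f_e$ around a plaquette is 3 for a vortex and 1 otherwise. Add these sums over the block, with sign $+$ for black plaquettes and $-$ for white ones. Interior bonds cancel, leaving

$$\sum_{e\in\text{boundary}}\epsilon_ef_e=2Q+\text{const}, \tag{10}$$

where $\epsilon_e=\pm1$ is the sign of the interior plaquette next to $e$.

For the left, right, top and bottom sides, labeled $s=\mathrm{l,r,t,b}$, define

$$W_s(\theta)=\exp\Big(i\theta\sum_{e\in s}\epsilon_ef_e\Big).$$

These unitaries commute with $P$. By Eq. (10), their product is $e^{2i\theta Q}$ up to a constant phase. Since $e^{\pm i\pi f_e}=-J_e\sigma_i^z\sigma_j^z$, we also have

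$$W_{\rm t}(0)=1,\qquad W_{\rm t}(\pi)=\pm\sigma_A^z\sigma_B^z, \tag{11}$$

where $A$ and $B$ are the top left and top right corners.

*Factorization.* Apply Lemma 1 with $d=r$ to each side. A side has $2r+2$ sites and $r\ge 11$, so each error is at most

$$\eta=(r+1)2^{-r}<0.006 .$$

The product $\hat W=\hat W_{\rm l}\hat W_{\rm r}\hat W_{\rm t}\hat W_{\rm b}$ is therefore within $4\eta$ of $U^\dagger e^{2i\theta Q}U$, up to the constant phase.

All four supports lie in the window $[-2r,2r+1]\times[-r,3r+1]$, which fits in the torus because $L\ge2\ell$. Let $P_-$ be the product of $P_i$ over the sites of this window with $x\le0$. Three facts follow from the geometry.

- $\hat W_{\rm l}$ is supported in $x\le0$ and commutes with $P$, so it commutes with $P_-$.
- $\hat W_{\rm r}$ is supported in $x\ge1$, so it also commutes with $P_-$.
- $\hat W_{\rm t}$ and $\hat W_{\rm b}$ have disjoint supports, in $y\ge r+1$ and $y\le r$ respectively.

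Both $|\Omega\rangle$ and $P_-$ are products over sites, and each $P_i$ fixes $|\Omega\rangle$. Therefore

$$\langle\Omega|\hat W^\dagger P_-\hat W|\Omega\rangle=G_{\rm t}(\theta)\,G_{\rm b}(\theta),\qquad G_s(\theta)=\langle\Omega|\hat W_s^\dagger P_-\hat W_s|\Omega\rangle . \tag{12}$$

*Parity change.* The function $G_{\rm t}$ is real and continuous, with $G_{\rm t}(0)=1$. By Eq. (11) and Lemma 1, $\hat W_{\rm t}(\pi)$ is within $\eta+2^{-r}$ of $\pm\hat\sigma_A^z\hat\sigma_B^z$.

The operator $\hat\sigma_A^z$ is odd and supported in $x\le0$, so it anticommutes with $P_-$. The operator $\hat\sigma_B^z$ is supported in $x\ge1$, so it commutes with $P_-$. Thus

$$G_{\rm t}(\pi)\le-1+2(\eta+2^{-r})<0 ,$$

and $G_{\rm t}(\theta_*)=0$ for some $\theta_*\in(0,\pi)$.

*Charge fluctuations.* At $\theta_*$, Eq. (12) vanishes, so $\hat W|\Omega\rangle$ has exactly half of its weight in the eigenspace $P_-=1$. That eigenspace contains $|\Omega\rangle$, which gives $|\langle\Omega|\hat W|\Omega\rangle|\le1/\sqrt2$. In the final state of the anneal,

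$$1-2\Pr(Q\ne0)\le\big|\langle e^{2i\theta_*Q}\rangle\big|\le\frac1{\sqrt2}+4\eta .$$

Consequently,

$$\Pr(Q\neq0)\ge\frac{2-\sqrt2}{4}-2\eta>\frac18 . \tag{13}$$

The argument applies to each of the $N$ translates of the block, and every plaquette lies in $\ell^2$ of them. Summing their mean vortex numbers gives $\ell^2N\rho>N/8$. This is the first inequality of Eq. (6).

### Order Parameter Ceiling

Suppose sites $i$ and $j$ are more than $2d$ apart, with $d\ge r$. The operators $\hat\sigma_i^z$ and $\hat\sigma_j^z$ have disjoint supports, and each has zero mean in $|\Omega\rangle$ because it is odd. Lemma 1 then gives $|\langle\sigma_i^z\sigma_j^z\rangle|\le2^{-d}$.

At most $6n$ sites lie at distance $n\ge 1$ from $i$. Grouping the distances $2d+1$ and $2d+2$, we find

$$\sum_j|\langle\sigma_i^z\sigma_j^z\rangle|\le(4r+1)^2+\sum_{d\ge r}6(4d+3)2^{-d}\le(4r+1)^2+1\le4\ell^2 .$$

Both OPs have the form $N^{-1}\sum_ia_i\sigma_i^z$ with $|a_i|\le2$. Hence $m^2\le16\ell^2/N$, which completes the proof of Theorem 1. $\square$

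### Patch States

We partition the lattice into patches and fix a reference spin pattern on each. The target distribution multiplies each pattern by an independent, uniformly random sign. We also give each patch a rooted spanning tree of bonds that its pattern satisfies. The tree is built in at most three *generations* of paths. Paths in one generation have equal length, and each starts at the root or at a site of an earlier generation.

*Villain model.* The patches are the squares $kR\le x<(k+1)R$, $k'R\le y<(k'+1)R$. The pattern is $+1$ for even $k$ and $(-1)^y$ for odd $k$. It satisfies every horizontal bond in the patch. Because $R$ is odd, it also satisfies the vertical bonds in the first and last columns.

A plaquette inside one patch, or shared by exactly two, therefore has two satisfied bonds for every choice of signs. It cannot be a vortex. There remains one plaquette per patch whose four spins lie in four different patches. These spins are independent and uniform, so the plaquette is a vortex with probability $1/2$. Hence $\rho=1/(2R^2)$.

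The pattern is constant on each sublattice, and a patch contains $R^2/4+O(R)$ sites of each. The four phases in Eq. (4) are linearly independent over the rationals. Each patch therefore contributes to $m_{\rm Vil}$ a term of modulus at least $cR^2/N$. Adding $N/R^2$ such terms with independent signs gives $m\ge cR/L$.

The root is the bottom left site. The first generation is the first column of the patch, and the second consists of its rows. The tree has depth $2(R-1)$.

*Triangular model.* Call a site a *center* if $x\equiv y \pmod 3$. The pattern is $-1$ on centers and $+1$ elsewhere, so it satisfies every bond at a center. The centers are the points $u\mathbf a+v\mathbf b$ with integer $u,v$, where $\mathbf a=(1,1)$ and $\mathbf b=(-2,1)$.

Group each center with its left and right neighbors into a trimer. The trimers partition the lattice. A patch consists of the $R^2$ trimers with given values of $\lfloor u/R\rfloor$ and $\lfloor v/R\rfloor$.

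Every triangle contains exactly one center. It cannot be a vortex if that center shares a patch with either of the other two vertices. Of the six triangles around center $(u,v)$, four contain a horizontal neighbor of the center and so are never vortices. The other two are as follows.

- The upper triangle has its other vertices in trimers $(u+1,v)$ and $(u,v+1)$. Both lie outside the patch only when $u\equiv v\equiv R-1\pmod R$.
- The lower triangle has its other vertices in trimers $(u-1,v)$ and $(u,v-1)$. Both lie outside the patch only when $u\equiv v\equiv0\pmod R$.

There are thus two exceptional triangles per patch. Each has its vertices in three different patches, so it is a vortex with probability $1/4$. A patch has $3R^2$ sites, which gives $\rho=1/(6R^2)$.

Each of the $N/(3R^2)$ patches contributes to $m_{\rm Tri}$ a term of modulus $2\sqrt3R^2/N$. Independence of the signs gives $m=2R/L$.

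For the tree, label the trimers of a patch by $0\le u,v<R$ and take center $(0,0)$ as the root.

1. The first generation is the path through the centers $(u,0)$. It enters each new trimer through its left site.
2. The second consists of the paths from $(u,0)$ through the centers $(u,v)$. They enter each new trimer through its right site.
3. The third joins every remaining site to its own center.

Every tree bond touches a center and is therefore satisfied. The depth is at most $4R-3$.

This establishes Eq. (7). To produce the distribution, it is enough to satisfy every tree bond while conserving $\sigma^z$ at every root. The root values are independent and uniform in the initial state, and they then determine all other spins.

### Monotone Anneal

Let $\tau=\pi/(2\sqrt2)$. Switch off the fields on the roots at time zero. For a site at tree depth $k\ge1$, switch on the coupler to its parent at time $(k-1)\tau$, and switch off its field at time $k\tau$. Switch on all remaining couplers at the end.

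During the $k$th interval, sites at smaller depth have conserved $\sigma^z$. Sites at greater depth are uncoupled and remain in $|\rightarrow\rangle$. A site $i$ at depth $k$ with parent $j$ evolves under $-(g+g')$, where

$$g=-J_{ij}\sigma_i^z\sigma_j^z,\qquad g'=\sigma_i^x .$$

These Hamiltonians commute for different sites at depth $k$. Since $g$ and $g'$ are anticommuting involutions, $(g+g')^2=2$, and

$$e^{i\tau(g+g')}=\frac{i}{\sqrt2}(g+g'). \tag{14}$$

Conjugation by this unitary exchanges $g$ and $g'$. It therefore takes the initial condition $\sigma_i^x=1$ to a satisfied parent bond, which later intervals preserve.

The duration is at most $(4R-3)\tau<\sqrt2\,\pi R$ on the triangular lattice and $2(R-1)\tau<\pi R/\sqrt2$ on the Villain lattice. With Eq. (7), these give $\rho<\pi^2/(3t_a^2)$ and $\rho<\pi^2/(4t_a^2)$ respectively. This proves Theorem 2(a). $\square$

### Global Schedule

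We first prepare the patches with $O(R)$ layers drawn from at most six fixed unitaries. We then realize each of these unitaries with global pulses in time $O(1/\delta)$.

*Mirror Sequence*

Take a path with sites $0,1,\dots,n$, where site 0 is its starting point and the others are still in $|\rightarrow\rangle$. For $k=1,\dots,n$, define

$$g_{2k-1}=-J_{k-1,k}\,\sigma_{k-1}^z\sigma_k^z,\qquad g_{2k}=\sigma_k^x,$$

with nominal couplers, and let $\beta_j=e^{i\pi g_j/4}$.

Consecutive $g_j$ anticommute, and all other pairs commute. Direct multiplication gives

$$\beta_j\beta_{j+1}\beta_j=\frac{i}{\sqrt2}(g_j+g_{j+1})=\beta_{j+1}\beta_j\beta_{j+1}.$$

The $\beta_j$ therefore represent the braid group on $2n+1$ strands.

Let $\Delta$ be the product of $2n+1$ alternating layers $\prod_k\beta_{2k-1}$ and $\prod_k\beta_{2k}$. This is the odd-even transposition network. It reverses the strands, and each pair crosses exactly once with positive sign. Hence $\Delta$ is the half twist, which obeys $\Delta\beta_j\Delta^{-1}=\beta_{2n+1-j}$ [27]. Squaring this identity and using $\beta_j^2=ig_j$ gives

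$$\Delta\,g_{2k}\,\Delta^{-1}=g_{2(n-k)+1}. \tag{15}$$

Thus $\Delta$ maps the $n$ conditions $\sigma_k^x=1$ to the $n$ conditions that the path bonds are satisfied. It acts on site 0 only through $\sigma_0^z$, so it preserves the root values and all bonds satisfied earlier.

Paths in one generation have equal length and mutually commuting generators, so they can be treated at once. The whole preparation uses at most $2(4R-3)+3<8R$ layers. Each layer is a $\pi/4$ rotation either of the new sites of one generation or of the bonds joining those sites to their parents.

*Static Couplers*

Tile the lattice by horizontal dominoes $\{(2a,y),(2a+1,y)\}$. Give each domino a color that records its position modulo $(6,3)$ and, for each of its two sites, the generation and the direction of the parent. The number $K$ of colors is bounded independently of $R$ and $L$. Let $C_k$ be the set of sites in dominoes of color $k=1,\dots,K$.

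Put $M=2^{K+1}\lceil1/\delta\rceil$. Multiply the coupler inside each domino of color $k$ by $1-2^k/M$, and leave all other couplers nominal. Every change is smaller than $\delta$. Define

$$V(t)=\exp\Big(-it\sum_{\langle ij\rangle}J_{ij}\sigma_i^z\sigma_j^z\Big),\qquad X_S(\phi)=\exp\Big(i\phi\sum_{i\in S}\sigma_i^x\Big),$$

where $V$ contains the modified couplers.

The settings $(\Gamma,\mathcal J)=(0,1)$ and $(1,0)$ generate $V(t)$ and $X_{\rm all}(\phi)$. Up to phases these have periods $\pi M$ and $\pi$. Each can therefore be applied with either sign of its argument in time at most $\pi M$.

*Selective Rotations*

**Step 1: sites of one color.** Let $t_k=\pi M/2^{k+1}$, which is a multiple of $\pi$. In $V(t_k)$, every nominal bond acts as a phase. A domino bond of color $j$ rotates through $\pm\pi2^{j-k-1}$ modulo $\pi$. This rotation is trivial for $j>k$ and proportional to $\sigma^z\sigma^z$ for $j=k$. Thus $V(t_k)$ is $\prod_{i\in C_k}\sigma_i^z$ times a unitary supported on $C_1\cup\dots\cup C_{k-1}$.

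With $S_k=C_k\cup\dots\cup C_K$, it follows that

$$V(t_k)\,X_{S_k}(-\phi/2)\,V(-t_k)\,X_{S_k}(\phi/2)=X_{C_k}(\phi). \tag{16}$$

The rotation $X_{S_1}$ is the global pulse, and $X_{S_{k+1}}(\phi)=X_{S_k}(\phi)X_{C_k}(-\phi)$. By induction, every color can be rotated separately.

**Step 2: bonds between two sets.** Let $S$ and $S'$ be disjoint sets that we can rotate. Rotation by $\pi/2$ gives the spin flips $F=\prod_{i\in S}\sigma_i^x$ and $F'=\prod_{i\in S'}\sigma_i^x$, up to phases. Then

$$V(t)\,\big[FV(-t)F\big]\big[F'V(-t)F'\big]\big[FF'V(t)FF'\big]=\exp\Big(-4it\sum_{\substack{\langle ij\rangle\\ i\in S,\;j\in S'}}J_{ij}\sigma_i^z\sigma_j^z\Big). \tag{17}$$

To check this, let a bond acquire signs $\chi$ and $\chi'$ under the two flips. Its total coefficient is $t(1-\chi)(1-\chi')$, which vanishes unless the bond joins $S$ to $S'$.

**Step 3: one site of each domino.** Let $S$ consist of the dominoes at one position modulo $(6,3)$, and let $S'=S+(2,0)$. Both are unions of colors. The only bonds between them are nominal, and each joins the right site of a domino in $S$ to the left site of the next domino.

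At $t=\pi/8$, Eq. (17) applies $\sigma^z$ to both ends of these bonds, up to a phase. For any color $C_k\subset S$, use this operator in place of $V(t_k)$ in Eq. (16), with $C_k$ in place of $S_k$. The result rotates only the right sites of $C_k$. Combining it with $X_{C_k}$ rotates only the left sites. We call each of these $2K$ sets a *class*.

**Step 4: the required layers.** The new sites of any generation form a union of classes, so the site layers are now available.

For the bond layers, take a class $S$ whose sites have their parents in direction $\mathbf e$. Let $S'$ be the set of all sites congruent to $S+\mathbf e$ modulo $(6,3)$. This is a union of classes. The lattice directions are distinct and nonzero modulo $(6,3)$, so $S'$ is disjoint from $S$, and the bonds between them are exactly the parent bonds of $S$.

These bonds share one magnitude $|J|$, because either all are nominal or all lie inside dominoes of one color. Equation (17) with $4t|J|=\pi/4$ gives the required rotation. Multiplying over the classes of a generation gives its bond layer.

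Each layer uses a number of global pulses bounded by a function of $K$ alone, and each pulse lasts at most $\pi M=O(1/\delta)$. There are fewer than $8R$ layers, so $t_a\le CR/\delta$. This proves Theorem 2(b). $\square$

## Extended Data

**Table 1. Scaling exponents.** The exponents are defined by $\rho\propto t_a^{-\alpha}$ and $mL\propto t_a^{\mu}$.

| | $\alpha$ | $\mu$, triangular | $\mu$, Villain | Basis |
|---|---|---|---|---|
| KZM, linear ramp | 0.8 | 0.19 | 0.19 | Scaling hypothesis |
| Coarsening [9, 10] | 1, up to logarithms | 0.37 | Not reported | Effective classical model |
| Quantum annealer [9] | 1.08(5), triangular | 0.35(4) | 0.46(2) | Fit at $L=36$ |
| Optimal anneal, Eq. (8) | 2, both lattices | 1 | 1 | Theorems 1 and 2 |
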